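\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\labelenumi}{(\alph{enumi})}
\numberwithin{equation}{section}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}

\begin{document}

\title{Noncommutative ergodic theorems without positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
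Let $T$ be a linear map which is contractive on a semi-finite von Neumann algebra $\cM$ and on $L^1(\cM)$. We prove that the ergodic averages of $T$ converge bilaterally almost uniformly on $L^p(\cM)$ for all $1<p<\infty$. Neither positivity nor complete boundedness is assumed. The result follows from a single inequality for the distribution of the maximal function. This inequality reaches the class $L\log^5L$ and yields maximal inequalities, expressed through projections, in all symmetric spaces with lower Boyd index greater than one. The endpoint $L^1$ is not settled.
\end{abstract}

\maketitle

\section{Introduction}

The theorem of Dunford and Schwartz \cite{DS56} is one of the basic results of pointwise ergodic theory. It states that if a linear operator $T$ is contractive on both $L^1$ and $L^\infty$ of a measure space, then the averages
$$A_nf=\frac1n\sum_{k=0}^{n-1}T^kf$$
converge almost everywhere for every $f\in L^p$, $1\le p<\infty$. The operator need not be positive, because it is dominated by a positive operator with the same bounds, its linear modulus \cite{ChK64}. Chacon \cite{Cha62} gave a proof by a filling scheme which avoids the modulus and applies to vector-valued functions.

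The noncommutative theory started with Lance \cite{Lan76} and Yeadon \cite{Yea77}. The latter proved a weak type $(1,1)$ inequality and pointwise convergence for positive operators which are contractive on a semi-finite von Neumann algebra $\cM$ and on $L^1(\cM)$. Junge and Xu \cite{JuX07} obtained the maximal inequalities in $L^p(\cM)$ for $p>1$. Their results were carried over to symmetric spaces in \cite{Dir15,ChL15}. Positive contractions of a single space $L^p(\cM)$ were studied in \cite{HRW23}, and the recent preprint \cite{Akc26} proves Akcoglu's maximal theorem for them. These results also give information on maps which are dominated by positive contractions. Through the theory of regular and decomposable maps \cite{Pis95,ArK23}, this concerns in particular maps on hyperfinite algebras which are completely contractive at both ends. In general, however, no substitute for the linear modulus exists (see Example~\ref{exa:nomod}). To our knowledge it has remained open whether the averages of an arbitrary contraction of $\cM$ and $L^1(\cM)$ converge pointwise, even for $f\in L^1(\cM)\cap\cM$.

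We answer this question positively for every $f\in L^p(\cM)$, $1<p<\infty$. Let $N(v;f)$ be the infimum of $\tau(e^\perp)$ over all projections $e$ with $\sup_n\|e(A_nf)e\|_\infty\le v$. Our main estimate, Theorem~\ref{thm:main}, is
\begin{equation}\label{eqn:intro}
N(3v;f)\le C\int_{\{\mu(f)>v\}}\frac{\mu_t(f)}{v}\,\log^5\Big(\frac{2\mu_t(f)}{v}\Big)\,dt\qquad(v>0),
\end{equation}
where $\mu(f)$ is the decreasing rearrangement of $f$ and $C$ is an absolute constant. Whenever the right hand side is finite for all $v$, the averages converge bilaterally almost uniformly (Theorem~\ref{thm:conv}).

The passage to symmetric spaces comes from Dirksen \cite{Dir15}. He reduced interpolation in symmetric spaces to one inequality between distribution functions, in which the given operator is compared with the map that tensors a function with a fixed profile. Such an inequality is proved by cutting the input along its spectral projections. His application to ergodic averages needs positivity and takes its endpoint estimates from \cite{JuX07}. The cutting itself does not use positivity. A similar cutting reduces our problem to an estimate for bounded inputs in which logarithmic losses are affordable. We spend these losses on separating the averaging times so widely that the averages behave almost like a martingale.

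The estimate for separated times rests on two observations. Firstly, the elements which are almost fixed by $T$ are stable under spectral cutting and under the triple product $ab^*c+cb^*a$. Secondly, if $u$ is almost fixed, then $T$ almost commutes with the map
$$z\mapsto\exp(-|u^*|/2)\,z\,\exp(-|u|/2).$$
These are quantitative relatives of the properties of contractive projections found by Friedman and Russo \cite{FrR84}. They allow us to run a soft version of Cuculescu's stopping time construction \cite{Cuc71} in which, as in Chacon's scheme, the loss of $L^1$-norm pays for the exceptional set.

Two parts of the theory for positive operators are not recovered. We do not reach all of $L^1(\cM)$. Also, our maximal inequalities use the quasi-norms which Cadilhac and Ricard \cite{CaR22} proposed for non-positive maps, and these are weaker than the norms of $L^p(\cM;l^\infty)$.

Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:inv} contains the two observations and Section~\ref{sec:sep} the stopping time argument. The ergodic theorems are deduced in Section~\ref{sec:erg}.

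\section{Dunford-Schwartz operators and maximal functions}\label{sec:prelim}

Throughout, $\cM$ is a von Neumann algebra with a normal, semi-finite, faithful trace $\tau$. We write $S(\tau)$ for the algebra of $\tau$-measurable operators. It is complete in the measure topology, and the unit ball of $\cM$ is closed in it. For $x\in S(\tau)$ we put $d(v;x)=\tau(\chi_{(v,\infty)}(|x|))$ and let $\mu(x)$ be the decreasing rearrangement, see \cite{FaK86}. The same notation is used for functions. We set
$$\cK=L^1(\cM)\cap\cM,\qquad\la x,y\ra=\tau(xy^*).$$
The notation $a\lesssim b$ means that $a\le Cb$ for an absolute constant $C$.

\begin{definition}
A linear map $T$ on $L^1(\cM)+\cM$ is called a \emph{Dunford-Schwartz operator} if it restricts to a contraction of $L^1(\cM)$ and to a contraction of $\cM$.
\end{definition}

By interpolation, such a map is a contraction of $L^2(\cM)$. The following example shows why it cannot be treated by domination.

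\begin{example}\label{exa:nomod}
Let $s_1,\ldots,s_m$ be anticommuting self-adjoint unitaries in $M_{2^m}$, and let $\tr$ be the normalized trace. Equip $\cM=\C^m\oplus M_{2^m}$ with the counting measure on the first summand and with $\sqrt m\,\tr$ on the second. Since $\|\sum_kt_ks_k\|_\infty\le2\|t\|_2$, the formula
$$T(t\oplus y)=0\oplus\frac1{2\sqrt m}\sum_kt_ks_k$$
defines a Dunford-Schwartz operator. Suppose that $S$ is linear and $\pm Tx\le Sx$ for all $x\ge0$. Then $S$ maps the $k$-th unit vector of $\C^m$ to an element whose matrix part $a_k$ satisfies $\tr(a_k)\ge1/(2\sqrt m)$. Testing $S$ on $1\oplus0$ gives $\|S\|_{L^p\to L^p}\ge\frac12m^{\frac12-\frac1{2p}}$, which is unbounded in $m$ for every $p>1$.
\end{example}

From now on we fix a Dunford-Schwartz operator $T$ with averages $A_n$. For $f\in L^1(\cM)+\cM$ and $v,t>0$ we define
\begin{align*}
N(v;f)&=\inf\Big\{\tau(e^\perp)\ :\ e\in\cM\text{ a projection},\ \sup_{n\ge1}\|e(A_nf)e\|_\infty\le v\Big\},\\
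m_t(f)&=\inf\{v>0\ :\ N(v;f)\le t\}.
\end{align*}
If $\cM$ is commutative, these are the distribution function and the decreasing rearrangement of $\sup_n|A_nf|$. By intersecting projections one finds
\begin{equation}\label{eqn:subadd}
N\Big(\sum_kv_k;\sum_kf_k\Big)\le\sum_kN(v_k;f_k)
\end{equation}
whenever $\sum_kf_k$ converges in $L^1(\cM)+\cM$.

A sequence $(x_n)$ in $S(\tau)$ converges \emph{bilaterally almost uniformly} (b.a.u.) to $x$ if for every $\eta>0$ there is a projection $e$ with $\tau(e^\perp)\le\eta$ and $\|e(x_n-x)e\|_\infty\to0$.

Finally, let $0<p<\infty$. For a function $g\ge0$ on $\R_+$ put
$$\Theta_pg(s,t)=g(s)\min\{1,t^{-1/p}\}.$$
We use the following result from \cite[Section 3]{Dir15}, where $\Theta_p$ is denoted by $\Theta_{p,\infty}$.

\begin{lemma}[Dirksen]\label{lem:Dir}
For all $v>0$ we have $d(v;\Theta_pg)=\int_{\{g>v\}}(g(s)/v)^p\,ds$. Let $E$ be a symmetric quasi-Banach function space on $\R_+$ with lower Boyd index $p_E>p$. Then $\Theta_p$ is bounded from $E(\R_+)$ into $E(\R_+\times\R_+)$. Consequently, if $g\in E$ and $d(\alpha v;h)\le d(v;\Theta_pg)$ for all $v>0$, then $h\in E$ and $\|h\|_E\le\alpha\|\Theta_p\|\,\|g\|_E$.
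\end{lemma}

\section{Almost invariant elements}\label{sec:inv}

We call a contraction $Q$ of $L^2(\cM)$ \emph{admissible} if it maps $\cK$ into itself and is contractive there for $\|\cdot\|_1$ and $\|\cdot\|_\infty$. Convex combinations of powers of $T$ are admissible. By duality, the Hilbert space adjoint $Q^*$ of an admissible map is admissible.

In this section we fix an admissible $Q$ and measure invariance by the seminorm
$$\nu(x)=\nu_Q(x)=\big(\re\la x-Qx,x\ra\big)^{1/2}\qquad(x\in L^2(\cM)).$$
Note that $\nu_Q=\nu_{Q^*}$. Since $\|Qx\|_2\le\|x\|_2$, we have
\begin{equation}\label{eqn:nu}
\|x-Qx\|_2\le\sqrt2\,\nu(x),\qquad\nu(x)^2\le\|x-Qx\|_2\|x\|_2\le2\|x\|_2^2,
\end{equation}
and the same holds with $Q^*$ in place of $Q$.

If $x\in\cK$ has polar decomposition $x=w|x|$, we define its \emph{spectral cuts} by
$$x_{[t]}=w\chi_{(t,\infty)}(|x|)\qquad(t>0).$$
These are partial isometries with $\|x_{[t]}\|_1=\|x_{[t]}\|_2^2=d(t;x)$. For an increasing, locally Lipschitz function $\phi$ with $\phi(0)=0$ we write $\phi(x)=w\phi(|x|)$. Then
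$$\phi(x)=\int_0^{\|x\|_\infty}\phi'(t)\,x_{[t]}\,dt\qquad\text{in }L^2(\cM).$$
The first part of the next lemma adapts the contraction principle for Dirichlet forms \cite{BeD58,Ouh96}.

\begin{lemma}\label{lem:contr}
Let $x\in\cK$ and suppose that $0\le\phi'\le L$ on $[0,\|x\|_\infty]$. Then $\nu(\phi(x))\le L\nu(x)$. Moreover, if $a,b,c\in\cK$ are contractions, then
\begin{equation}\label{eqn:triple}
\nu(ab^*c+cb^*a)\le27\big(\nu(a)+\nu(b)+\nu(c)\big).
\end{equation}
\end{lemma}

\begin{proof}
Put $\beta(s,t)=\re\la x_{[s]}-Qx_{[s]},x_{[t]}\ra$. We have
$$\la x_{[s]},x_{[t]}\ra=\min\{d(s;x),d(t;x)\}.$$
Contractivity for $\|\cdot\|_1$ shows that $|\la Qx_{[s]},x_{[t]}\ra|\le d(s;x)$, and contractivity for $\|\cdot\|_\infty$ gives the bound $d(t;x)$. Hence $\beta\ge0$ and
$$\nu(\phi(x))^2=\i\!\!\int\phi'(s)\phi'(t)\beta(s,t)\,ds\,dt\le L^2\int\!\!\int\beta(s,t)\,ds\,dt=L^2\nu(x)^2.$$
Now let $x=\omega_1a+\omega_2b+\omega_3c$, where the $\omega_i$ are independent and uniformly distributed on the unit circle. Then $ab^*c+cb^*a$ is the expectation of $\bar\omega_1\omega_2\bar\omega_3\,xx^*x$. Since $\|x\|_\infty\le3$, the first part with $\phi(t)=t^3$ gives $\nu(xx^*x)\le27\nu(x)$, and (\ref{eqn:triple}) follows.
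\end{proof}

For a contraction $u\in\cK$ we set
$$\delta(u)=\delta_Q(u)=\int_0^1\nu(u_{[t]})\,dt.$$
An argument in the spirit of Cheeger's inequality shows that $\delta(u)$ is small when $\nu(u)$ is.

\begin{lemma}\label{lem:cuts}
Let $u\in\cK$ be a contraction with $\|u\|_1\le a^2$ and $\nu(u)\le\eta a$, where $a\geq0$ and $0<\eta\le1$. Then $\delta(u)\le6\eta^{1/5}a$.
\end{lemma}

\begin{proof}
Write $d(t)=d(t;u)$, so that $d(t)\le a^2/t$. Let $h=\eta^{4/5}$ and $\phi_t(s)=\min\{1,(s-t)_+/h\}$. By Lemma~\ref{lem:contr}, $\nu(\phi_t(u))\le\eta^{1/5}a$. Also $\|u_{[t]}-\phi_t(u)\|_2^2\le d(t)-d(t+h)$, so (\ref{eqn:nu}) yields
$$\delta(u)\le\eta^{1/5}a+\sqrt2\int_0^1\big(d(t)-d(t+h)\big)^{1/2}dt.$$
The integral over $(0,\sqrt h)$ is at most $2h^{1/4}a$. By the Cauchy-Schwarz inequality, the remaining part is at most
$$\Big(\int_{\sqrt h}^{\sqrt h+h}d(t)\,dt\Big)^{1/2}\le h^{1/4}a.$$
Since $h^{1/4}=\eta^{1/5}$ and $1+3\sqrt2\le6$, the result follows.
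\end{proof}

We turn to the second observation. It says that $Q$ almost respects the Peirce decomposition of an almost invariant partial isometry.

\begin{lemma}\label{lem:Peirce}
Let $v\in\cK$ be a partial isometry, $l=vv^*$ and $r=v^*v$. Put $P_0z=l^\perp zr^\perp$ and $P_2z=lzr$. Then for all $z\in\cK$,
$$\|(I-P_0)QP_0z\|_2\le2\nu(v)\|z\|_\infty,\qquad\|(I-P_2)QP_2z\|_2\le8\nu(v)\|z\|_\infty.$$
\end{lemma}

\begin{proof}
We will use that $\nu(v)^2=\tau(r)-\re\la Qv,v\ra$.

Let $z=P_0z$ be a contraction, and put $x=Qv$ and $y=Qz$. As $\|v\pm z\|_\infty\le1$, we have $\|x\pm y\|_\infty\le1$ and therefore $x^*x+y^*y\le1$. Expanding $\|xr-v\|_2^2\ge0$ gives $\|xr\|_2^2\ge2\re\la x,v\ra-\tau(r)$. Thus
$$\|yr\|_2^2\le\tau(r)-\|xr\|_2^2\le2\nu(v)^2.$$
In the same way $\|ly\|_2^2\le2\nu(v)^2$. The first estimate follows, since $(I-P_0)y=ly+l^\perp yr$ is an orthogonal sum.

Next let $z=va$ with $0\le a\le r$, and put $y=Qz$. Then $\|y\|_\infty\le1$, $\|y\|_1\le\tau(a)$ and $\|Q(v-z)\|_1\le\tau(r)-\tau(a)$. Consequently,
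$$\re\la y,v\ra=\re\la Qv,v\ra-\re\la Q(v-z),v\ra\ge\tau(a)-\nu(v)^2\ge\|y\|_1-\nu(v)^2.$$
If $y=w|y|$ is the polar decomposition, it follows that
$$\big\|(w-v)|y|^{1/2}\big\|_2^2\le2\|y\|_1-2\re\la y,v\ra\le2\nu(v)^2.$$
Since $l^\perp y=l^\perp(w-v)|y|$, we obtain $\|l^\perp y\|_2^2\le2\nu(v)^2$. The same argument for $y^*$ and $v^*$ gives $\|yr^\perp\|_2^2\le2\nu(v)^2$. Hence $\|(I-P_2)y\|_2\le2\nu(v)$. Every contraction in $l\cM r$ is a combination, with coefficients $\pm1$ and $\pm i$, of four elements of the form $va$. This proves the second estimate.
\end{proof}

For a contraction $u\in\cK$ we define
$$D_uz=\tfrac12(|u^*|z+z|u|),\qquad B_uz=\exp(-D_u)z=\exp(-|u^*|/2)\,z\,\exp(-|u|/2).$$
The maps $D_u$ and $\exp(-sD_u)$, $s\ge0$, are admissible and self-adjoint on $L^2(\cM)$. Moreover,
\begin{equation}\label{eqn:layer}
D_uz=\int_0^1D_{u_{[t]}}z\,dt\qquad(z\in L^2(\cM)).
\end{equation}
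The maps $B_u$ will play the role of stopping projections. We collect their properties below, writing $[Q,B]=QB-BQ$.

\begin{proposition}\label{pro:B}
Let $u,u_1,\ldots,u_n\in\cK$ be contractions and let $z,w\in\cK$. Put $\Pi=B_{u_1}\cdots B_{u_n}$, $\sigma=\sum_i\delta(u_i)$ and $K=\exp(28)$. Then:
\begin{enumerate}
\item $\|B_uz\|_1+\frac12|\la z,u\ra|\le\|z\|_1$;
\item $\nu(B_uz)\le K(\nu(z)+\delta(u))$ if $\|z\|_\infty\le1$;
\item $|\la[Q,\Pi]z,w\ra|\le5\sigma(\|z\|_\infty\|w\|_2+\|z\|_2\|w\|_\infty)$;
\item $\nu(\Pi z)^2\le\|z-Qz\|_2\|z\|_2+10\sigma\|z\|_2\|z\|_\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Write $u=|u^*|^{1/2}v|u|^{1/2}$ with $v$ a partial isometry. If $y\in\cM$ is a contraction and $|\zeta|=1$, then
$$B_uy+\frac\zeta2u=\begin{pmatrix}\exp(-|u^*|/2)&(|u^*|/2)^{1/2}\end{pmatrix}\begin{pmatrix}y&0\\0&\zeta v\end{pmatrix}\begin{pmatrix}\exp(-|u|/2)\\(|u|/2)^{1/2}\end{pmatrix}.$$
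All three factors are contractions, because $\exp(-s)+s/2\le1$ on $[0,1]$. Pair this element with $z$ and take the supremum over $y$ and $\zeta$.

(b) For a partial isometry $v$ we have $2D_vz=vv^*z+zv^*v$. Thus (\ref{eqn:triple}) and (\ref{eqn:layer}) give $\nu(D_uz)\le27(\nu(z)+\delta(u))$. Each $D_u^kz$ is again a contraction, so by induction
$$\nu(D_u^kz)+\delta(u)\le28^k(\nu(z)+\delta(u)).$$
It remains to sum the exponential series.

(c) In the notation of Lemma~\ref{lem:Peirce} we have $D_v=\frac12(I+P_2-P_0)$. For $P=P_0$ or $P=P_2$,
$$\la[Q,P]z,w\ra=\la(I-P)QPz,w\ra-\la z,(I-P)Q^*Pw\ra.$$
Applying Lemma~\ref{lem:Peirce} to $Q$ and to $Q^*$ and using (\ref{eqn:layer}), we find
$$|\la[Q,D_u]z,w\ra|\le5\delta(u)(\|z\|_\infty\|w\|_2+\|z\|_2\|w\|_\infty).$$
The same bound holds for
$$[Q,B_u]=-\int_0^1\exp(-sD_u)[Q,D_u]\exp(-(1-s)D_u)\,ds,$$
since the outer factors are admissible and self-adjoint. For the same reason, (c) follows by expanding the commutator of a product.

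(d) Apply (c) with $w=\Pi z$ to the last term in
\[
\nu(\Pi z)^2=\re\la\Pi(z-Qz),\Pi z\ra-\re\la[Q,\Pi]z,\Pi z\ra.\qedhere
\]
\end{proof}

\section{A maximal inequality for separated averages}\label{sec:sep}

In this section we prove a weak type $(1,1)$ estimate for bounded inputs, under the assumption that each average is much longer than the next one.

\begin{definition}
Let $0<\eps\le\frac14$ and let $q_1,\ldots,q_J$ be convex combinations of the monomials $1,\zeta,\zeta^2,\ldots$. We call this sequence \emph{$\eps$-separated} if
$$|q_j(\zeta)(1-q_k(\zeta))|\le\eps^{k-j}\qquad(j<k,\ |\zeta|=1).$$
\end{definition}

We put $q_j=0$ for $j\le0$ and $q_j=1$ for $j>J$, which preserves this condition. We write $Q_j=q_j(T)$, $\nu_j=\nu_{Q_j}$ and $\delta_j=\delta_{Q_j}$. The first lemma only uses that $T$ is a Hilbert space contraction.

\begin{lemma}\label{lem:bands}
Let $(q_j)$ be $\eps$-separated. Then
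$$\|Q_j(I-Q_k)\|_{L^2\to L^2}\le\eps^{k-j}\qquad(j<k).$$
Moreover, let $f\in L^2(\cM)$ and $d_l=Q_lf-Q_{l-1}f$. There are $b_l\ge0$ such that
$$\sum_lb_l^2\lesssim\|f\|_2^2,\qquad\|d_l\|_2\le b_l,\qquad\|d_l-Q_kd_l\|_2\le\eps^{(k-l)/4}b_l\quad(l<k).$$
\end{lemma}

\begin{proof}
By the unitary dilation theorem \cite{SzF70} and the spectral theorem, any polynomials $p_l$ satisfy
\begin{equation}\label{eqn:dil}
\sum_l\|p_l(T)f\|_2^2\le\sup_{|\zeta|=1}\sum_l|p_l(\zeta)|^2\,\|f\|_2^2.
\end{equation}
This gives the first assertion.

Fix $\zeta$ on the unit circle and let $i$ be the first index with $|q_i(\zeta)|\ge\frac12$. Then $|1-q_{i-1}(\zeta)|\ge\frac12$. By separation, at the point $\zeta$ we have
$$|1-q_k|\le2\eps^{k-i}\quad(k>i),\qquad|q_j|\le2\eps^{i-1-j}\quad(j<i-1).$$
Hence $\sum_l|q_l-q_{l-1}|\lesssim1$, and so $\sum_l\|d_l\|_2^2\lesssim\|f\|_2^2$ by (\ref{eqn:dil}). For $r\ge1$, the quantity $|(1-q_{l+r})(q_l-q_{l-1})|$ is bounded both by $2\eps^r$ and by $2|q_l-q_{l-1}|$. Therefore (\ref{eqn:dil}) also gives
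$$\sum_l\|d_l-Q_{l+r}d_l\|_2^2\lesssim\eps^r\|f\|_2^2.$$
We may thus take $b_l^2=\|d_l\|_2^2+\sum_{r\ge1}\eps^{-r/2}\|d_l-Q_{l+r}d_l\|_2^2$.
\end{proof}

\begin{proposition}\label{pro:sep}
There is an absolute constant $0<c\le\frac12$ with the following property. Let $0<\lambda\le1$, let $\eps\le(c\lambda)^{40}$ and let $q_1,\ldots,q_J$ be $\eps$-separated. For every $f\in\cK$ with $\|f\|_\infty\le1$ there is a projection $e\in\cM$ such that
$$\tau(e^\perp)\le\frac{25}{\lambda}\|f\|_1,\qquad\max_{1\le j\le J}\|e(Q_jf)e\|_\infty\le2\lambda.$$
\end{proposition}

\begin{proof}
Put $\rho=\eps^{1/20}$, so that $\rho^{1/2}\le c\lambda$. We take $c$ so small that $4K\rho\le1$, with $K$ as in Proposition~\ref{pro:B}. One more restriction on $c$ is made in Step 3. Let $x_j=Q_jf$, and let $d_l$ and $b_l$ be as in Lemma~\ref{lem:bands}.

\emph{Step 1: the construction.} Starting from $\Pi_0=I$, we define for $j=1,\ldots,J$
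$$y_j=\Pi_{j-1}x_j,\qquad z_j=(y_j)_{[\lambda]},\qquad u_j=Q_j^*z_j,\qquad\Pi_j=B_{u_j}\Pi_{j-1}.$$
Set $a_j=\|z_j\|_2$ and $A=\sum_ja_j^2$, which is finite. Each $u_j$ is a contraction in $\cK$ with $\|u_j\|_1\le a_j^2$ and $\|u_j\|_2\le a_j$. Put
$$\xi_j=Q_j^*\Pi_{j-1}^*z_j-\Pi_{j-1}^*u_j.$$
Then $\|\xi_j\|_2\le2a_j$ and
\begin{equation}\label{eqn:xi}
\la w,\xi_j\ra=\la\Pi_{j-1}Q_jw-Q_j\Pi_{j-1}w,z_j\ra\qquad(w\in\cK).
\end{equation}
It follows that
$$\lambda a_j^2\le\la y_j,z_j\ra=\la\Pi_{j-1}f,u_j\ra+\la f,\xi_j\ra.$$
By Proposition~\ref{pro:B}(a), $|\la\Pi_{j-1}f,u_j\ra|\le2(\|\Pi_{j-1}f\|_1-\|\Pi_jf\|_1)$. Summing over $j$, we obtain
\begin{equation}\label{eqn:mass}
\lambda A\le2\|f\|_1+\sum_{j=1}^J|\la f,\xi_j\ra|.
\end{equation}

\emph{Step 2: almost invariance at later times.} Put $a_j=0$ for $j>J$ and
$$s_l=\sum_{1\le i\le l}2^{i-l}(a_i+b_i).$$
Then $a_l+b_l\le s_l$, and $s_i\le2^{l-i}s_l$ for $i\le l$. Since $\|f\|_2^2\le\|f\|_1$, Young's inequality gives
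\begin{equation}\label{eqn:s}
\sum_ls_l^2\lesssim A+\|f\|_1.
\end{equation}
By Lemma~\ref{lem:bands} and (\ref{eqn:nu}), for $l<k$ and $w\in L^2(\cM)$,
\begin{equation}\label{eqn:smooth}
\|(I-Q_k^*)Q_l^*w\|_2\le\eps^{k-l}\|w\|_2,\qquad\nu_k(Q_l^*w)\le\eps^{(k-l)/2}\|w\|_2.
\end{equation}
In the rest of this step we assume that $1\le l\le J$ and $k>l$. By (\ref{eqn:smooth}) and Lemma~\ref{lem:cuts} we have $\delta_k(u_i)\le6\rho^{2(k-i)}a_i$ for $i\le l$. Hence
\begin{equation}\label{eqn:sigma}
\sum_{i\le l}\delta_k(u_i)\le12\rho^{2(k-l)}s_l.
\end{equation}
We apply Proposition~\ref{pro:B}(d) twice, first with $Q_k^*$ and $z=u_l$, then with $Q_k$ and $z=d_l$. Using (\ref{eqn:smooth}), (\ref{eqn:sigma}), Lemma~\ref{lem:bands} and $\|d_l\|_\infty\le2$, we find
\begin{equation}\label{eqn:twice}
\nu_k(\Pi_{l-1}^*u_l)+\nu_k(\Pi_{l-1}d_l)\lesssim\rho^{k-l}s_l.
\end{equation}
Together with (\ref{eqn:smooth}), this shows that
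\begin{equation}\label{eqn:nuxi}
\nu_k(\xi_l)\lesssim\rho^{k-l}s_l.
\end{equation}
Now let $X_l=\Pi_lx_l$ and $X_0=0$. We have $X_l=B_{u_l}y_l$, where $y_l=X_{l-1}+\Pi_{l-1}d_l$ is a contraction. By Proposition~\ref{pro:B}(b), (\ref{eqn:sigma}) and (\ref{eqn:twice}), there is an absolute constant $C$ such that
$$\nu_k(X_l)\le K\nu_k(X_{l-1})+C\rho^{k-l}s_l.$$
Iterating this inequality and using $2K\rho\le\frac12$, we get
\begin{equation}\label{eqn:nuX}
\nu_k(X_l)\le C\rho^{k-l}s_l\sum_{i\le l}(2K\rho)^{l-i}\lesssim\rho^{k-l}s_l.
\end{equation}

\emph{Step 3: the error term.} In $\la f,\xi_j\ra$ we decompose
$$f=x_{j-1}+(x_{j+1}-x_{j-1})+(f-x_{j+1}).$$
For the first part, Lemma~\ref{lem:bands} gives $\|x_{j-1}-Q_jx_{j-1}\|_2\le\sum_{l<j}\rho^{j-l}b_l\lesssim\rho s_j$. By (\ref{eqn:xi}), (\ref{eqn:nu}) and (\ref{eqn:nuX}),
$$|\la x_{j-1},\xi_j\ra|\le a_j\big(\|Q_jx_{j-1}-x_{j-1}\|_2+\|X_{j-1}-Q_jX_{j-1}\|_2\big)\lesssim\rho s_j^2.$$
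The second part has operator norm at most $2$ and $L^2$-norm at most $b_j+b_{j+1}$. By (\ref{eqn:xi}), Proposition~\ref{pro:B}(c) and (\ref{eqn:sigma}),
$$|\la x_{j+1}-x_{j-1},\xi_j\ra|\le60\rho^2s_{j-1}(2a_j+b_j+b_{j+1})\lesssim\rho s_{j+1}^2.$$

For the third part we use almost orthogonality. We have
$$\la f-x_{j+1},\xi_j\ra=\la f,\gamma_j\ra,\qquad\text{where }\gamma_j=(I-Q_{j+1}^*)\xi_j.$$
By (\ref{eqn:nu}) and (\ref{eqn:nuxi}), $\|\gamma_j\|_2\lesssim\rho s_j$. For $j<k\le J$, (\ref{eqn:nuxi}) and (\ref{eqn:smooth}) give
$$\nu_{k+1}(\gamma_j)\le\nu_{k+1}(\xi_j)+\nu_{k+1}(Q_{j+1}^*\xi_j)\lesssim\rho^{k-j}s_j,$$
and so
$$|\la\gamma_j,\gamma_k\ra|=|\la(I-Q_{k+1})\gamma_j,\xi_k\ra|\lesssim\rho^{k-j}s_js_k.$$
Therefore $\|\sum_j\omega_j\gamma_j\|_2^2\lesssim\rho\sum_js_j^2$ for all unimodular scalars $\omega_j$. A suitable choice of these scalars yields
$$\sum_j|\la f,\gamma_j\ra|\lesssim\rho^{1/2}\|f\|_2\Big(\sum_js_j^2\Big)^{1/2}.$$

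Combining the three parts with (\ref{eqn:s}), we find an absolute constant $\kappa$ such that
$$\sum_j|\la f,\xi_j\ra|\le\kappa\rho^{1/2}(A+\|f\|_1)\le\kappa c\lambda(A+\|f\|_1).$$
We require $\kappa c\le\frac12$. Then (\ref{eqn:mass}) gives
\begin{equation}\label{eqn:A}
A\le\frac5\lambda\|f\|_1.
\end{equation}

\emph{Step 4: the projection.} We have $\Pi_jw=L_jwR_j$, where $L_0=R_0=1$ and
$$L_j=\exp(-|u_j^*|/2)L_{j-1},\qquad R_j=R_{j-1}\exp(-|u_j|/2).$$
These are invertible contractions. The operator
$$R_{j-1}R_{j-1}^*-R_jR_j^*=R_{j-1}\big(1-\exp(-|u_j|)\big)R_{j-1}^*$$
is positive and has trace at most $\|u_j\|_1\le a_j^2$. Hence $\tau(1-R_JR_J^*)\le A$, and the projection $e'=\chi_{[1/2,1]}(R_JR_J^*)$ satisfies $\tau(e'^\perp)\le2A$. Moreover $e'\le2R_jR_j^*$, that is, $\|R_j^{-1}e'\|_\infty\le\sqrt2$ for all $j$. In the same way, $e''=\chi_{[1/2,1]}(L_J^*L_J)$ satisfies $\tau(e''^\perp)\le2A$ and $\|e''L_j^{-1}\|_\infty\le\sqrt2$ for all $j$.

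Let $r_j=z_j^*z_j=\chi_{(\lambda,\infty)}(|y_j|)$, and let $e_j$ be the projection onto the kernel of $r_jR_{j-1}^{-1}$. Then $\tau(e_j^\perp)\le\tau(r_j)=a_j^2$. Put
$$e=e'\wedge e''\wedge e_1\wedge\cdots\wedge e_J.$$
We have $\tau(e^\perp)\le5A$, and
$$ex_je=(eL_{j-1}^{-1})\,y_j\,(R_{j-1}^{-1}e)=(eL_{j-1}^{-1})\,(y_jr_j^\perp)\,(R_{j-1}^{-1}e)$$
has norm at most $2\lambda$. In view of (\ref{eqn:A}), the proof is complete.
\end{proof}

\section{Maximal and individual ergodic theorems}\label{sec:erg}

We first pass from separated averages to all averages up to a fixed time. The tool is the binary splitting familiar from the Rademacher-Menshov theorem.

\begin{lemma}\label{lem:finite}
Let $f\in\cK$, $\|f\|_\infty\le H$, $0<v\le H$ and $n_0\ge1$. There is a projection $e$ such that
$$\max_{n\le n_0}\|e(A_nf)e\|_\infty\le v,\qquad\tau(e^\perp)\lesssim\log^3\Big(\frac{2H}v\Big)\frac{\|f\|_1}v.$$
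\end{lemma}

\begin{proof}
We may assume that $H=1$. Let $m$ be the least positive integer with $(2m+3)2^{-m}\le v$. Then $m\lesssim\log(2/v)$ and $2^m\lesssim m/v$. For integers $h,s\ge0$ put
$$q_{h,s}(\zeta)=2^{-s}\sum_{h2^s\le k<(h+1)2^s}\zeta^k.$$
If $2^i\le n<2^{i+1}$, the binary expansion of $n$ splits $\{0,\ldots,n-1\}$ into dyadic intervals of distinct lengths. Thus
\begin{equation}\label{eqn:binary}
A_n=\sum_{l=0}^ic_l\,q_{h_l,i-l}(T)
\end{equation}
with $0\le c_l\le2^{-l}$ and $0\le h_l<2^{l+1}$.

Fix $l\le m$ and $h<2^{l+1}$. On the unit circle we have
$$|1-\zeta|\,|q_{h,s}(\zeta)|\le2^{1-s},\qquad|1-q_{h,s'}(\zeta)|\le2^{s'+l+1}|1-\zeta|,$$
and so $|q_{h,s}(1-q_{h,s'})|\le2^{m+2-(s-s')}$. Let $\eps=(c2^{-m})^{40}$ and choose a positive integer $G\lesssim m$ with $2^{m+2-G}\le\eps$. Let $s$ run, in decreasing order, through the elements of $[0,\log_2n_0]$ in one residue class modulo $G$. The corresponding polynomials $q_{h,s}$ are $\eps$-separated. Proposition~\ref{pro:sep}, applied with $\lambda=2^{l-m}$, provides a projection which compresses each $q_{h,s}(T)f$ in this class to norm at most $2^{l-m+1}$. Its complement has trace at most $25\cdot2^{m-l}\|f\|_1$.

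Let $e$ be the intersection of these projections over all $l\le m$, all $h<2^{l+1}$ and all residue classes. Then
$$\tau(e^\perp)\le50G(m+1)2^m\|f\|_1\lesssim m^3\|f\|_1/v.$$
In (\ref{eqn:binary}) we estimate the terms with $l>m$ by $\|f\|_\infty\le1$. For $n\le n_0$ this gives
\[
\|e(A_nf)e\|_\infty\le\sum_{l=0}^m2^{-l}2^{l-m+1}+\sum_{l>m}2^{-l}=(2m+3)2^{-m}\le v.\qedhere
\]
\end{proof}

The projection in Lemma~\ref{lem:finite} depends on $n_0$. We remove this dependence with the help of the mean ergodic theorem.

\begin{lemma}\label{lem:bounded}
If $f\in\cK$, then $(A_nf)$ converges b.a.u. Moreover, if $\|f\|_\infty\le H$ and $0<v\le H$, then
$$N(v;f)\lesssim\log^3\Big(\frac{2H}v\Big)\frac{\|f\|_1}v.$$
\end{lemma}

\begin{proof}
Assume that $H=1$. By the mean ergodic theorem, $A_nf$ converges in $L^2(\cM)$ to a $T$-invariant element $\hat f$, and $\|\hat f\|_\infty\le1$. Put $g_m=A_mf-\hat f$. Then $\|g_m\|_\infty\le2$ and $\|g_m\|_2\to0$. Since $A_n(I-T^k)$ has norm at most $2k/n$ on $\cM$,
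\begin{equation}\label{eqn:tail}
\|A_nf-\hat f-A_ng_m\|_\infty=\|A_n(I-A_m)f\|_\infty\le\frac mn.
\end{equation}

Let $\eta>0$. For $k\ge1$, the cut $g_m\chi_{(2^{-k},\infty)}(|g_m|)$ has $L^1$-norm at most $2^k\|g_m\|_2^2$. We choose $m=m_k$ so large that, for this cut, the trace bound in Lemma~\ref{lem:finite} with $H=2$ and $v=2^{-k}$ is at most $2^{-k}\eta$. That bound does not depend on $n_0$. Next we choose a strictly increasing sequence of integers $n_k\ge2^km_k$. Let $e_k$ be the projection given by Lemma~\ref{lem:finite} for the $k$-th cut and $n_0=n_{k+1}$, and let $e=\bigwedge_ke_k$. Then $\tau(e^\perp)\le\eta$. The part of $g_{m_k}$ that was cut off has operator norm at most $2^{-k}$, so (\ref{eqn:tail}) gives
$$\|e(A_nf-\hat f)e\|_\infty\le3\cdot2^{-k}\qquad(n_k\le n\le n_{k+1}).$$
This proves the b.a.u.\ convergence.

For the second assertion, pick $n_0$ such that $\|e(A_nf-A_{n_0}f)e\|_\infty\le v/2$ for all $n\ge n_0$. Intersect $e$ with the projection from Lemma~\ref{lem:finite} for $f$, $v/2$ and $n_0$. The resulting projection compresses every $A_nf$ to norm at most $v$. Since $\eta$ is arbitrary, the estimate follows.
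\end{proof}

Cutting a general input along its spectral projections now gives the main estimate. For $f\in S(\tau)$ and $v>0$ we write
$$\Gamma(v;f)=\int_{\{\mu(f)>v\}}\frac{\mu_t(f)}v\,\log^5\Big(\frac{2\mu_t(f)}v\Big)\,dt.$$
If $\Gamma(v;f)$ is finite for some $v$, then $f\in L^1(\cM)+\cM$.

\begin{theorem}\label{thm:main}
Let $T$ be a Dunford-Schwartz operator on a semi-finite von Neumann algebra $\cM$. For every $f\in L^1(\cM)+\cM$,
$$N(3v;f)\lesssim\Gamma(v;f)\qquad(v>0).$$
\end{theorem}

\begin{proof}
We may assume that $\Gamma(v;f)<\infty$. Put
$$f_0=f\chi_{[0,v]}(|f|),\qquad f_k=f\chi_{(2^{k-1}v,\,2^kv]}(|f|)\quad(k\ge1).$$
Then $f_k\in\cK$ for $k\ge1$, and $f=\sum_{k\ge0}f_k$ in $L^1(\cM)+\cM$. Clearly $N(v;f_0)=0$. Lemma~\ref{lem:bounded} with $H=2^kv$ gives
$$N\Big(\frac v{k^2};f_k\Big)\lesssim k^2\log^3(2^{k+1}k^2)\frac{\|f_k\|_1}v\lesssim k^5\frac{\|f_k\|_1}v.$$
On the set $\{2^{k-1}v<\mu(f)\le2^kv\}$ we have $k\lesssim\log(2\mu(f)/v)$. Since $1+\sum_kk^{-2}<3$, the result follows from (\ref{eqn:subadd}).
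\end{proof}

Theorem~\ref{thm:main} contains a distributional inequality of the type considered in \cite{Dir15}, and hence a maximal inequality in symmetric spaces.

\begin{corollary}\label{cor:symm}
For every $1<p<\infty$ there is a constant $\alpha_p$, depending only on $p$, such that for every Dunford-Schwartz operator and every $f\in L^1(\cM)+\cM$,
\begin{equation}\label{eqn:theta}
N(\alpha_pv;f)\le d(v;\Theta_p\mu(f))\qquad(v>0).
\end{equation}
If $E$ is a symmetric quasi-Banach function space on $\R_+$ with $p_E>1$ and $\mu(f)\in E$, then
$$\|m(f)\|_E\le C_E\|\mu(f)\|_E.$$
In particular, $\|m(f)\|_p\le C_p\|f\|_p$ for all $1<p<\infty$.
\end{corollary}

\begin{proof}
For $s\ge1$, the function $s\log^5(2s)$ is bounded by a multiple of $s^p$. So there is $K_p\ge1$ such that
$$N(3w;f)\le K_p\int_{\{\mu(f)>w\}}\Big(\frac{\mu_t(f)}w\Big)^pdt\qquad(w>0).$$
Taking $w=K_p^{1/p}v$ and using Lemma~\ref{lem:Dir}, we obtain (\ref{eqn:theta}) with $\alpha_p=3K_p^{1/p}$.

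Now fix $1<p<p_E$ and suppose that $\mu(f)\in E$. By Lemma~\ref{lem:Dir}, $d(v;\Theta_p\mu(f))$ is finite for some $v$, and it tends to zero as $v\to\infty$ by dominated convergence. Hence $f\in L^1(\cM)+\cM$ and $m_t(f)<\infty$ for all $t>0$. Since $d(v;m(f))\le N(v;f)$, the norm estimate follows from (\ref{eqn:theta}) and Lemma~\ref{lem:Dir}.
\end{proof}

We conclude with the individual ergodic theorem.

\begin{theorem}\label{thm:conv}
Let $T$ be a Dunford-Schwartz operator on a semi-finite von Neumann algebra $\cM$. If $f\in S(\tau)$ and $\Gamma(v;f)<\infty$ for all $v>0$, then the averages $A_nf$ converge bilaterally almost uniformly to an element of $S(\tau)$. In particular, this holds for every $f\in L^p(\cM)$, $1<p<\infty$.
\end{theorem}

\begin{proof}
The truncations $f_k=f\chi_{(1/k,k]}(|f|)$ belong to $\cK$. By dominated convergence, $\Gamma(v;f-f_k)\to0$ for every $v>0$.

Let $\eta>0$. By Theorem~\ref{thm:main} and Lemma~\ref{lem:bounded}, for every $i\ge1$ there are an index $k_i$ and a projection $e_i$ such that
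$$\tau(e_i^\perp)\le2^{-i}\eta,\qquad\sup_n\|e_i(A_nf-A_nf_{k_i})e_i\|_\infty\le2^{-i},$$
and such that $e_i(A_nf_{k_i})e_i$ converges in norm as $n\to\infty$. The projection $e=\bigwedge_ie_i$ satisfies $\tau(e^\perp)\le\eta$, and $(e(A_nf)e)_n$ is a Cauchy sequence in $\cM$.

If $\|eye\|_\infty\le v$, then $d(v;y)\le2\tau(e^\perp)$, because $y=eye+e^\perp y+eye^\perp$. As $\eta$ is arbitrary, $(A_nf)$ is therefore a Cauchy sequence in measure. Let $\hat f\in S(\tau)$ be its limit. For each projection $e$ as above, the norm limit of $e(A_nf)e$ must be $e\hat fe$. Thus $A_nf\to\hat f$ b.a.u.
\end{proof}

\begin{remark}
For $p<2$ the two-sided compression in Theorem~\ref{thm:conv} cannot be replaced by a one-sided one, even if $T$ is positive \cite{HoR26}.
\end{remark}

\begin{remark}
We do not expect the exponent $5$ in (\ref{eqn:intro}) to be optimal. Proposition~\ref{pro:sep} has the same form as Yeadon's inequality, but the separation it requires grows with the ratio between $\|f\|_\infty$ and the level $\lambda$. The logarithms arise from this separation, from the binary splitting and from the sum over the spectral pieces of $f$. Our argument does not decide whether they can all be removed, which would give the Dunford-Schwartz theorem on all of $L^1(\cM)$.
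\end{remark}

\end{document}
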